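\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long characteristic cycles]{Surface singularities with long characteristic cycles and sharp Elkies type bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
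Koll\'ar and N\'emethi conjectured an extension of Elkies's theorem on characteristic vectors to the intersection lattice of an arbitrary normal surface singularity. We disprove this conjecture. It fails for hypersurface singularities of every multiplicity. It also fails for weighted homogeneous complete intersections whose links are rational homology spheres, even if the rank of the lattice is multiplied by an arbitrary constant.

We then look for the inequalities that do hold. The minimal norm in question is bounded in terms of the rank and the multiplicity only in multiplicity two, where the sharp bound is twice the rank. We also give a sharp bound for all singularities in terms of the dual graph. As an application, the conjecture holds for rational singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the counterexamples}

Let $X$ be a normal complex surface singularity and $\tX \to X$ its minimal resolution. The exceptional curves $E_1, \dots, E_s$ span a negative definite lattice $L$. Let $Z \in L$ be the fundamental cycle, and let $Z_K \in L \otimes \QQ$ be the cycle numerically equivalent to $-K = -K_{\tX}$. This paper is about the number
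$$
\theta(X) := \min \{ -\xi^2 \mid \xi \in Z_K + 2L \}.
$$
Write $\chi(l) = -\frac12 \, l \cdot (l - Z_K)$ for the Riemann--Roch function. Then
\begin{equation} \label{eq:chi}
\theta(X) = 8 \min_{l \in L} \chi(l) - K^2.
\end{equation}
Thus $\theta(X)/8$ is the gap between the minimum of $\chi$ on integral cycles and its minimum on real cycles.

The elements of $Z_K + 2L$ are characteristic for $L$. If $L$ is unimodular, they exhaust the characteristic vectors, and a theorem of Elkies \cite{Elkies} gives $\theta(X) \le s$. From this, Koll\'ar and N\'emethi \cite{KN} deduced Durfee's inequality $6p_g \le \mu$ \cite{Durfee} for hypersurface singularities whose link is an integral homology sphere. For general $L$, Owens and Strle \cite{OwS} found a characteristic vector of norm at most $s$ in the dual lattice, but it need not lie in the class of $Z_K$. On the basis of computed examples, Koll\'ar and N\'emethi proposed the following substitute.

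\begin{conj}[{\cite[\S 5]{KN}}] \label{conjecture}
For every normal surface singularity, there is a cycle $\xi \in Z_K + 2L$ such that $\xi^2 + s \ge Z^2$. Equivalently,
\begin{equation} \label{eq:conj}
\theta(X) \le s - Z^2.
\end{equation}
\end{conj}

The point is that the correction term $-Z^2$ is at most the multiplicity of $X$. Our first theorem shows that no correction of this size is enough.

\begin{theorem} \label{main}
For any integers $\nu \ge 2$ and $k \ge 1$, the isolated hypersurface singularity
$$
X: \quad z^\nu = \prod_{i=1}^k \left( y^{2\nu} - x^{2\nu i} \right)
$$
has the following properties:
\begin{itemize}
\item[(1)] its multiplicity is $\nu$, and $Z^2 = -\nu$;
\item[(2)] $s = k$;
\item[(3)] $\theta(X) = \nu k$.
\end{itemize}
Consequently, \eqref{eq:conj} fails whenever $(\nu - 1)(k - 1) > 1$.
\end{theorem}

The dual graphs of these counterexamples contain cycles. One might therefore hope to save the conjecture by adding the first Betti number of the link to the right hand side, or by enlarging the coefficient of $s$. The second theorem excludes both possibilities.

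\begin{theorem} \label{main2}
For any integers $n, m \ge 2$, there is a weighted homogeneous isolated complete intersection surface singularity $X \subset \CC^4$ such that
\begin{itemize}
\item[(1)] the link of $X$ is a rational homology sphere;
\item[(2)] the multiplicity of $X$ is $2n$, $Z^2 = -2n$ and $s = 3nm$;
\item[(3)] $\theta(X) > \frac{n}{6} s - \frac{n}{4}$.
\end{itemize}
Consequently, for every constant $C$, the difference $\theta(X) - Cs$ is unbounded above on a family of such singularities with fixed $Z^2$ and fixed multiplicity.
\end{theorem}

These examples concern the lattice inequality only, and they do not contradict any of Durfee's inequalities. See \cite[\S 1.2]{LYZ} for the recent progress on the latter. We do not know whether \eqref{eq:conj} holds for singularities which are hypersurfaces \emph{and} have rational homology sphere links.

\subsection{Sharp bounds}

Once \eqref{eq:conj} is known to fail, the following problem remains.

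\begin{ques} \label{question}
Can $\theta(X)$ be bounded by some function of $s$ and the multiplicity? If not, which further invariants are needed?
\end{ques}

The first part has a complete answer.

\begin{theorem} \label{main3}
Let $\nu \ge 2$ be an integer.
\begin{itemize}
\item[(1)] If $\nu = 2$, every normal surface singularity of multiplicity $\nu$ satisfies
$$
\theta(X) \le 2s,
$$
and this is sharp for every $s$.
\item[(2)] If $\nu \ge 3$, then $\theta(X)$ is unbounded on normal surface singularities of multiplicity $\nu$ with $s = 2$.
\end{itemize}
\end{theorem}

For the second part, put
$$
E = \sum_i E_i, \qquad e = \sum_{i<j} E_i \cdot E_j.
$$
So $e$ is the number of edges of the dual graph, counted with multiplicities.

\begin{theorem} \label{main4}
For every normal surface singularity $X$ and every real cycle $D \in L \otimes \RR$, there is a cycle $\xi \in D + 2L$ with $-\xi^2 \le e - E^2$. In particular,
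\begin{equation} \label{eq:general}
\theta(X) \le e - E^2.
\end{equation}
Equality holds in \eqref{eq:general} for all singularities in Theorem \ref{main}.
\end{theorem}

When $Z_K$ is integral, \eqref{eq:general} is due to Koll\'ar and N\'emethi: it is what their computation in \cite[\S 4]{KN} gives for the lattice. That computation separates the even and the odd coefficients of $Z_K$. The new points in Theorem \ref{main4} are the removal of the integrality assumption and the sharpness. \textsc{Table} \ref{table} compares the two bounds on our three families.

\begin{table}[!htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Family & $s$ & $\theta(X)$ & $s - Z^2$ & $e - E^2$ \\
\hline
\S \ref{sec:hyp} & $k$ & $\nu k$ & $k + \nu$ & $\nu k$ \\
\hline
\S \ref{sec:qhs} & $3nm$ & $> \frac14 n(2nm-1)$ & $3nm + 2n$ & $< 5n^2m$ \\
\hline
\S \ref{sec:triple} & $2$ & $\ge a/25$ & $2 + \nu$ & $a + \nu$ \\
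\hline
\end{tabular}
\smallskip
\caption{The conjectured bound and the valid bound} \label{table}
\end{table}

\subsection{An application to rational singularities}

For a rational singularity, $Z_K$ is integral only in the Du Val case, so the generality of Theorem \ref{main4} is needed here.

\begin{coro} \label{main5}
Every normal surface singularity satisfies
$$
\theta(X) \le s - Z^2 + 2p_a(Z) - 1.
$$
In particular, Conjecture \ref{conjecture} holds for rational singularities. For a rational singularity of multiplicity $\nu$, we have $K^2 + s \ge 1 - \nu$.
\end{coro}

Koll\'ar and N\'emethi also point to a connection between their conjecture and the Heegaard Floer $d$-invariant of the link $M$. Suppose that $M$ is a rational homology sphere, and that $X$ is rational or $E$ is a star-shaped simple normal crossing divisor. By the results of Ozsv\'ath--Szab\'o \cite{OS} and N\'emethi \cite{Nemethi}, the $d$-invariant of the canonical spin$^c$ structure is then
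$$
d(M, \mathfrak{s}_{\mathrm{can}}) = \max_{\xi \in Z_K + 2L} \frac{\xi^2 + s}{4} = \frac{s - \theta(X)}{4}.
$$
Hence $d(M, \mathfrak{s}_{\mathrm{can}}) \ge (1 - \nu)/4$ for rational singularities. In contrast, Theorem \ref{main2} with $n = 7$ shows that this invariant is unbounded below on weighted homogeneous complete intersections of multiplicity $14$.

\subsection{Ideas of the proofs}

All three families are finite covers of a blown-up plane. In Theorem \ref{main}, every exceptional curve downstairs has a reduced and irreducible preimage. The cover then multiplies a unimodular form by its degree and leaves the rank unchanged. In Theorem \ref{main2}, the dual graph is a star with two kinds of leaves. They impose incompatible congruences on the central coefficient of a short cycle $\xi$, so a fixed proportion of the leaves contributes to the norm.

Theorem \ref{main4} is proved by rounding all coefficients of $D/2$ after one common random shift. We take the shift to be a sum of \emph{two} uniform variables, which makes the mean square error independent of the number being rounded. This fact is known in signal processing under the name of triangular dither \cite{LWV}.

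\subsection*{Notation and conventions}

We work with complex analytic germs and shrink their representatives freely. A cycle $Y$ is \emph{anti-nef} if $Y \cdot E_i \le 0$ for all $i$. The fundamental cycle $Z$ is the smallest nonzero effective anti-nef element of $L$ \cite{Artin}, and $p_a(Z) = 1 - \chi(Z)$. Numerical equivalence on the exceptional curves is denoted by $\equiv$.

The maximal ideal $\mathfrak{m}$ of $X$ satisfies $\mathfrak{m} \CO_{\tX} \subseteq \CO_{\tX}(-Z)$. If equality holds, the multiplicity of $X$ is $-Z^2$. We will also use the identity
\begin{equation} \label{eq:form}
-\Big( \sum_i y_i E_i \Big)^2 = \sum_{i<j} (E_i \cdot E_j)(y_i - y_j)^2 - \sum_i (E \cdot E_i) \, y_i^2,
\end{equation}
which follows by expanding both sides.

\section{Proof of Theorem \ref{main}} \label{sec:hyp}

\subsection{The construction}

Put $g = \prod_{i=1}^k (y^{2\nu} - x^{2\nu i})$. The germ $\{g = 0\}$ consists of the $2\nu k$ distinct smooth branches
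$$
y = \zeta x^i \qquad (\zeta^{2\nu} = 1, \ 1 \le i \le k).
$$
Hence $X = \{z^\nu = g\}$ has an isolated singularity of multiplicity $\nu$ at the origin.

Let $\sigma: S \to (\CC^2, 0)$ be the composition of blow-ups at $k$ points $P_1, \dots, P_k$. Here $P_1$ is the origin, and $P_{j+1}$ is the point where the $j$-th exceptional curve meets the strict transform of $\{y = 0\}$. Let $T_j$ and $D_j$ be the total and the strict transform on $S$ of the $j$-th exceptional curve. Setting $T_{k+1} = 0$, we have
$$
D_j = T_j - T_{j+1}, \qquad T_i \cdot T_j = -\delta_{ij} \quad (i, j \le k), \qquad K_S \equiv \sum_{j=1}^k T_j.
$$
The function $y/x^j$ is a coordinate on $D_j$, and the other exceptional curves can meet $D_j$ only at $0$ and $\infty$.

The branch $y = \zeta x^i$ passes through exactly $P_1, \dots, P_i$. Its strict transform meets $D_i$ transversally at the point $\zeta$. Therefore the strict transform $B$ of $\{g = 0\}$ is smooth, and
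$$
\operatorname{div}(\sigma^* g) = B + \nu N, \qquad N = \sum_{j=1}^k 2(k + 1 - j) T_j.
$$
Let $\pi: \tX \to S$ be the normalization of the pull-back of $X \to \CC^2$. If $h$ is a local equation of $N$, then $\tX$ is given locally by $(z/h)^\nu = \sigma^* g/h^\nu$. So $\pi$ is a cyclic cover of degree $\nu$ branched along $B$, and $\tX$ is a resolution of $X$.

\subsection{Calculations}

\begin{prop} \label{prop:lattice}
The resolution $\tX$ is minimal, and $s = k$. The cycles $\pi^* T_1, \dots, \pi^* T_k$ form an orthogonal basis of $L$, and each has square $-\nu$. Moreover, $Z = E = \pi^* T_1$ and $e = \nu(k-1)$.
\end{prop}

\begin{proof}
The curve $B$ meets $D_j$ transversally at $2\nu$ points. Hence $E_j := \pi^* D_j$ is a smooth cyclic cover of $\PP^1$ of degree $\nu$, totally ramified over these points. It is connected, and its genus is $(\nu - 1)^2 > 0$ by the Hurwitz formula. Thus the exceptional curves are $E_1, \dots, E_k$, and none of them is a $(-1)$-curve.

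It follows that $L = \pi^* (\bigoplus_j \ZZ D_j) = \bigoplus_j \ZZ \, \pi^* T_j$, and $\pi^*$ multiplies intersection numbers by $\nu$. The cycle $T_1 = \sum_j D_j$ is anti-nef. So the reduced cycle $E = \pi^* T_1$ is anti-nef, which gives $Z = E$. Finally, the $D_j$ form a chain, so $e = \nu(k-1)$.
\end{proof}

\begin{prop} \label{prop:ZK}
We have
$$
Z_K = \sum_{j=1}^k \big( 2(\nu - 1)(k + 1 - j) - 1 \big) \, \pi^* T_j.
$$
\end{prop}

\begin{proof}
Since $B \equiv -\nu N$, the ramification formula gives
$$
K \equiv \pi^* \Big( K_S + \frac{\nu - 1}{\nu} B \Big) \equiv \pi^* \Big( \sum_j T_j - (\nu - 1) N \Big).
$$
Substituting the value of $N$ yields the result.
\end{proof}

\subsection{Conclusion}

By Proposition \ref{prop:ZK}, the class $Z_K + 2L$ consists of the cycles $\xi = \sum_j c_j \pi^* T_j$ with all $c_j$ odd. By Proposition \ref{prop:lattice},
$$
-\xi^2 = \nu \sum_{j=1}^k c_j^2 \ge \nu k,
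$$
with equality for $c_1 = \cdots = c_k = 1$. Hence $\theta(X) = \nu k$, while $s - Z^2 = k + \nu$. This proves Theorem \ref{main}. We also obtain
\begin{equation} \label{eq:sharp}
e - E^2 = \nu(k-1) + \nu = \theta(X).
\end{equation}

\begin{remark}
The counterexample of lowest multiplicity and rank in this family is
$$
z^2 = (y^4 - x^4)(y^4 - x^8)(y^4 - x^{12}).
$$
Its exceptional set is a chain of three elliptic curves with self-intersections $-4, -4, -2$, in which consecutive curves meet twice. Here $\theta(X) = 6$ and $s - Z^2 = 5$.
\end{remark}

\section{Examples with rational homology sphere links} \label{sec:qhs}

This section contains the proof of Theorem \ref{main2}.

\subsection{Construction and calculation}

Fix $n, m \ge 2$, and put
$$
a = nm, \qquad b = 2nm - 1.
$$
Choose binary forms $P(x, y)$ and $Q(x, y)$ of degrees $a$ and $b$ such that $PQ$ has no multiple factor. Define
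$$
X = \{ t^2 = Q(x, y), \ w^n = t P(x, y) \} \subset \CC^4.
$$
The equations are homogeneous for the weights $(2n, 2n, nb, 2a + b)$ of $(x, y, t, w)$. The projection to the $(x, y)$-plane is finite of degree $2n$, and only the origin lies over the origin. Away from this point, the surface $t^2 = Q$ is smooth, and $tP$ cuts out a smooth reduced divisor on it. So $X$ is an isolated complete intersection singularity. In particular, it is normal.

\begin{lemma} \label{lem:graph}
The exceptional divisor of the minimal resolution of $X$ has simple normal crossings. It consists of smooth rational curves $E_0$, $A_1, \dots, A_a$, $B_1, \dots, B_b$ with
$$
E_0^2 = -2m, \qquad A_i^2 = -n, \qquad B_j^2 = -2n.
$$
The curves $A_i$ and $B_j$ are pairwise disjoint, and each meets $E_0$ once.
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of the plane at the origin, with exceptional curve $D$. Let $\pi: Y \to S$ be the normalized pull-back of $X$. Since $t = w^n/P$, this cover is obtained by adjoining $w$, where $w^{2n} = P^2 Q$.

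The form $P^2 Q$ has degree $4nm - 1$. Near a point of $D$, take a local equation $u$ of $D$ and put $\omega = w/u^{2m}$. Then
$$
\omega^{2n} = h/u,
$$
where $h$ defines the strict transform of $\{P^2 Q = 0\}$. In suitable coordinates $(u, v)$, we are in one of three cases.
\begin{itemize}
\item[(i)] $h$ is a unit. Then $Y$ is smooth, with coordinates $(1/\omega, v)$, and $\pi$ is totally ramified along $D$.
\item[(ii)] $h = v^2$. This happens at $a$ points. Write $u = p^{2n}$, $v = q^n$ and $\omega = q/p$. The map $(p, q) \mapsto (u, v)$ is the quotient by $\mu_{2n} \times \mu_n$, and the stabilizer of $\omega$ is the scalar subgroup $\mu_n$. So $Y$ is locally $\CC^2/\mu_n$.
\item[(iii)] $h = v$. This happens at $b$ points. Writing $u = p^{2n}$, $v = q^{2n}$ and $\omega = q/p$, we see in the same way that $Y$ is locally the quotient of $\CC^2$ by the scalar group $\mu_{2n}$.
\end{itemize}
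Thus $\pi^* D = 2n D'$, where $D'$ maps bijectively onto $D$ and $(D')^2 = -\frac{1}{2n}$. In (ii) and (iii), $D'$ is the image of the line $p = 0$.

Each singular point in (ii) is resolved by a single $(-n)$-curve $A_i$, and each one in (iii) by a single $(-2n)$-curve $B_j$. The strict transform $E_0$ of $D'$ is a smooth rational curve meeting each of them transversally once. The pull-back of $D'$ is $E_0 + \frac1n \sum A_i + \frac{1}{2n} \sum B_j$. Hence
$$
E_0^2 = -\frac{1}{2n} - \frac{a}{n} - \frac{b}{2n} = -2m.
$$
There is no $(-1)$-curve, so the resolution is minimal.
\end{proof}

By Lemma \ref{lem:graph}, the exceptional divisor is a tree of rational curves. So the link is a rational homology sphere, and $s = a + b + 1 = 3nm$.

\begin{lemma} \label{lem:cycles}
We have
$$
Z = 2n E_0 + 2 \sum_i A_i + \sum_j B_j
$$
and
$$
Z_K = (a + b - 2m - 2) Z + 2E_0 + \sum_i A_i + \sum_j B_j.
$$
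Moreover, $Z^2 = -2n$ and the multiplicity of $X$ is $2n$.
\end{lemma}

\begin{proof}
Let $Z'$ be the right hand side of the first formula. It is the pull-back of $D$, and
$$
Z' \cdot A_i = Z' \cdot B_j = 0, \qquad Z' \cdot E_0 = -1.
$$
Let $W \in L$ be any nonzero effective anti-nef cycle, with coefficient $c$ at $E_0$. All coefficients of $W$ are positive, since $E$ is connected. The conditions $W \cdot A_i \le 0$ and $W \cdot B_j \le 0$ say that the coefficients at $A_i$ and $B_j$ are at least $\frac{c}{n}$ and $\frac{c}{2n}$, respectively. If $c \le 2n - 1$, then
$$
W \cdot E_0 \ge -2mc + \frac{ac}{n} + b = m(2n - c) - 1 > 0,
$$
which is impossible. Hence $c \ge 2n$ and $W \ge Z'$. This shows that $Z = Z'$, and so $Z^2 = -2n$. The functions $x$ and $y$ generate $\CO_{\tX}(-Z)$, so the multiplicity is $2n$.

The right hand side of the second formula has intersection numbers $2 - n$, $2 - 2n$ and $2 - 2m$ with $A_i$, $B_j$ and $E_0$, respectively. By adjunction, it equals $Z_K$.
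\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Only (3) remains to be proved. Take
$$
\xi = c E_0 + \sum_i \alpha_i A_i + \sum_j \beta_j B_j \in Z_K + 2L.
$$
By Lemma \ref{lem:cycles}, all coefficients are integers and every $\alpha_i$ is odd. Completing the squares, we get
$$
-\xi^2 = \frac{c^2}{2n} + \frac{1}{n} \sum_{i=1}^a (n\alpha_i - c)^2 + \frac{1}{2n} \sum_{j=1}^b (2n\beta_j - c)^2.
$$
Put $r = \min_i |n\alpha_i - c|$ and $r' = \min_j |2n\beta_j - c|$. An odd multiple of $n$ and an even multiple of $n$ differ by at least $n$, so $r + r' \ge n$. By the Cauchy--Schwarz inequality,
$$
n^2 \le \Big( \frac{n}{a} + \frac{2n}{b} \Big) \Big( \frac{a r^2}{n} + \frac{b r'^2}{2n} \Big) \le \frac{n(2a + b)}{ab} \, (-\xi^2).
$$
Since $2a + b < 4a$, we conclude that
$$
\theta(X) \ge \frac{nab}{2a + b} > \frac{nb}{4} = \frac{n}{6} s - \frac{n}{4}.
$$
For the last assertion of the theorem, fix $n > 6C$ and let $m \to \infty$. This completes the proof.

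\begin{remark}
For $n = 8$ and $m = 3$, we have $\theta(X) > 94$ and $s - Z^2 = 88$.
\end{remark}

\section{Singularities of fixed multiplicity}

We prove the two parts of Theorem \ref{main3} separately.

\subsection{The case when $\nu = 2$}

\begin{prop} \label{prop:double}
If $X$ has multiplicity two, then $\theta(X) \le 2s$.
\end{prop}

\begin{proof}
We use the classical description of a resolution of $X$ as a double cover of a smooth surface. Write $X = \{z^2 = g(x, y)\}$. The involution $z \mapsto -z$ lifts to $\tX$, and its isolated fixed points lie on $E$. Let $c$ be their number, and let $\rho: X' \to \tX$ be their blow-up. The quotient $S$ of $X'$ by the involution is smooth. Denote by $\pi: X' \to S$ the double cover.

The induced map $S \to (\CC^2, 0)$ is proper and is an isomorphism outside the origin. So it is a composition of point blow-ups, say $k$ of them. Since $X'$ has $s + c$ exceptional curves, we have
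\begin{equation} \label{eq:k}
k \le s + c.
\end{equation}
Let $T_1, \dots, T_k$ be the total transforms of the exceptional curves on $S$, so that $T_i \cdot T_j = -\delta_{ij}$. The canonical bundle of $X'$ is the pull-back of a line bundle on $S$, and the lattice spanned by the $T_j$ is unimodular. Hence the anticanonical cycle of $X'$ has the form
$$
Z_K' = \sum_{j=1}^k a_j \pi^* T_j, \qquad a_j \in \ZZ.
$$

Let $F$ be a $\rho$-exceptional curve. It is fixed pointwise, so $2F = \pi^* D$ for an irreducible exceptional curve $D$ with $D^2 = -2$. Every irreducible exceptional curve on $S$ is one of the $T_i$ minus a sum of distinct other ones. Thus $D = T_i - T_j$ for some $i \ne j$, and
$$
1 = Z_K' \cdot F = a_j - a_i.
$$
So one of $a_i$ and $a_j$ is even. The $c$ curves $D$ obtained in this way are disjoint, hence orthogonal. Therefore the corresponding pairs $\{i, j\}$ are disjoint.

Let $J$ be the set of indices $j$ with $a_j$ odd. By the above and \eqref{eq:k}, we have $|J| \le k - c \le s$. Put $\xi' = \sum_{j \in J} \pi^* T_j$ and $\xi = \rho_* \xi'$. The cycle $Z_K' - \xi'$ is twice an integral cycle, and $\rho_* Z_K' = Z_K$. Hence $\xi \in Z_K + 2L$. Finally, $\xi' - \rho^* \xi$ is orthogonal to $\rho^* \xi$, so
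$$
-\xi^2 \le -(\xi')^2 = 2|J| \le 2s.
$$
This is the desired bound.
\end{proof}

Theorem \ref{main} with $\nu = 2$ shows that equality occurs for every $s$. This proves Theorem \ref{main3} (1).

\subsection{The case when $\nu \ge 3$} \label{sec:triple}

\begin{prop} \label{prop:triple}
For any integers $\nu \ge 3$ and $a \ge 1$, there is a normal surface singularity $X$ of multiplicity $\nu$ with
$$
s = 2, \qquad Z^2 = E^2 = -\nu, \qquad e = a, \qquad \theta(X) \ge \frac{a}{25}.
$$
\end{prop}

\begin{proof}
Use coordinates $([u : v], [x : y])$ on $\PP^1 \times \PP^1$. Let $F$ be a general form of bidegree $(\nu - 1, a)$. It defines a smooth irreducible curve $E_1$ of genus $(\nu - 2)(a - 1)$, which meets $E_2 = \{v = 0\}$ transversally at $a$ points. Let $H$ be a form of bidegree $(\nu, a + 1)$ vanishing at none of these points.

Let $S$ be the blow-up of the $(x, y)$-plane at the origin, with exceptional curve $D$. Let $\tX \subset \PP^1 \times S$ be the strict transform of $\{vF + H = 0\}$. In the chart $(x, y) = (r, r\lambda)$, its equation is
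$$
v F(u, v; 1, \lambda) + r H(u, v; 1, \lambda) = 0,
$$
and the other chart is similar. By the choice of $H$, the surface $\tX$ is smooth over a neighborhood of $D$. There the projection $\tX \to S$ is finite of degree $\nu$, and the pull-back of $D$ is the connected curve $E = E_1 + E_2$. So the Stein factorization of $\tX \to (\CC^2, 0)$ contracts $E$ to a normal singularity $X$. We have
$$
E_1 \cdot E_2 = a, \qquad E \cdot E_1 = -(\nu - 1), \qquad E \cdot E_2 = -1.
$$
Thus $E_1^2 = -(a + \nu - 1)$ and $E_2^2 = -(a + 1)$, the resolution is minimal, and $Z = E$. Since $x$ and $y$ generate $\CO_{\tX}(-E)$, the multiplicity is $-E^2 = \nu$.

Write $Z_K = k_1 E_1 + k_2 E_2$ and $\varphi = k_1 - k_2$. The adjunction formula on $E_2$ and $E_1$ gives
\begin{align*}
k_2 - a\varphi &= a - 1, \\
(\nu - 1) k_1 + a\varphi &= 2(\nu - 2)(a - 1) + a + \nu - 3.
\end{align*}
Solving these equations, we find
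$$
\varphi = \frac{(\nu - 2) a}{\nu a + \nu - 1}, \qquad \text{so that} \quad \frac15 \le \varphi < 1.
$$
If $\xi = \xi_1 E_1 + \xi_2 E_2$ lies in $Z_K + 2L$, then $\xi_1 - \xi_2 \in \varphi + 2\ZZ$. By \eqref{eq:form},
$$
-\xi^2 \ge a (\xi_1 - \xi_2)^2 \ge a \varphi^2 \ge \frac{a}{25}.
$$
The proposition follows.
\end{proof}

Letting $a \to \infty$, we obtain Theorem \ref{main3} (2). Note that $Z_K$ is not integral here, so these singularities are not Gorenstein, unlike those in Sections \ref{sec:hyp} and \ref{sec:qhs}.

\section{The general case}

\subsection{Key lemma}

Let $U$ and $V$ be independent random variables, uniformly distributed on $[0, 1)$. For $x \in \RR$, define
$$
\eta(x) = \Big\lfloor x + U + V - \frac12 \Big\rfloor - x.
$$
The first part of the next lemma is the property of triangular dither mentioned in the introduction. We include the proof for completeness.

\begin{lemma} \label{lem:round}
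For all $x, x' \in \RR$, we have
$$
\EE \, \eta(x)^2 = \frac14, \qquad \EE \big( \eta(x) - \eta(x') \big)^2 \le \frac14.
$$
\end{lemma}

\begin{proof}
For a real number $y$ with fractional part $\{y\}$, the variable $\lfloor y + U \rfloor$ has mean $y$ and variance $\{y\}(1 - \{y\})$.

Condition on $V$ and apply this to $y = x + V - \frac12$. Since $\{y\}$ is uniformly distributed on $[0, 1)$, we get
$$
\EE \, \eta(x)^2 = \EE \Big( V - \frac12 \Big)^2 + \int_0^1 t(1 - t) \, dt = \frac{1}{12} + \frac16 = \frac14.
$$

For the second assertion, put $y = x - x'$ and $U' = \{ x' + U + V - \frac12 \}$. Then $U'$ is uniformly distributed on $[0, 1)$, and
$$
\eta(x) - \eta(x') = \lfloor y + U' \rfloor - y.
$$
The mean square of this difference is $\{y\}(1 - \{y\}) \le \frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}

Write $D = 2 \sum_i x_i E_i$, and consider the random cycle
$$
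\xi = -2 \sum_i \eta(x_i) E_i,
$$
where the same $U$ and $V$ are used for all $i$. Since $x_i + \eta(x_i)$ is an integer, $\xi$ always lies in $D + 2L$. By \eqref{eq:form} and Lemma \ref{lem:round},
\begin{align*}
\EE(-\xi^2) &= 4 \sum_{i<j} (E_i \cdot E_j) \, \EE \big( \eta(x_i) - \eta(x_j) \big)^2 - 4 \sum_i (E \cdot E_i) \, \EE \, \eta(x_i)^2 \\
&\le \sum_{i<j} E_i \cdot E_j - \sum_i E \cdot E_i = e - E^2.
\end{align*}
The numbers $E \cdot E_i$ can have either sign, which is why we need an equality in the first part of the lemma. Some value of $\xi$ therefore satisfies $-\xi^2 \le e - E^2$. Taking $D = Z_K$ gives \eqref{eq:general}, and the statement on equality is \eqref{eq:sharp}. The proof is complete.

\section{The conjecture for rational singularities}

\begin{proof}[Proof of Corollary \ref{main5}]
We have
$$
-E^2 = K \cdot E + 2\chi(E), \qquad \chi(E) = \sum_i \chi(E_i) - e \le s - e.
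$$
Since $E$ is connected, $e \ge s - 1$. Since the resolution is minimal, $K \cdot E_i \ge 0$ for all $i$, and so $K \cdot E \le K \cdot Z$. Theorem \ref{main4} now gives
$$
\theta(X) \le e - E^2 \le K \cdot E + 2s - e \le K \cdot Z + s + 1.
$$
As $K \cdot Z = 2p_a(Z) - 2 - Z^2$, this is the first assertion.

Suppose that $X$ is rational. By Artin \cite{Artin}, we have $p_a(Z) = 0$, $-Z^2 = \nu$, and $\chi(l) \ge 1$ for every nonzero effective $l \in L$. Hence
$$
\theta(X) \le s - Z^2 - 1 = s + \nu - 1,
$$
which implies \eqref{eq:conj}.

Finally, write an arbitrary $l \in L$ as $l_+ - l_-$, where $l_+$ and $l_-$ are effective and have no common component. Then
$$
\chi(l) = \chi(l_+) + \frac12 \big( K \cdot l_- - l_-^2 \big) + l_+ \cdot l_- \ge 0.
$$
So $\min_{l \in L} \chi(l) = \chi(0) = 0$, and $\theta(X) = -K^2$ by \eqref{eq:chi}. Therefore $K^2 + s \ge 1 - \nu$.
\end{proof}

\end{document}
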